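# The Curse of Dimensionality in Bayesian Model-based Clustering Begins at √n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian Gaussian mixtures can return trivial partitions when the dimension $p$ diverges with the sample size $n$ fixed, and the breakdown has been conjectured to start early. We show that it starts at $p\approx\sqrt n$. For the conjugate Dirichlet process mixture, applied to latent factor data with non-spherical noise, the posterior number of clusters minimizes an explicit penalized Kullback–Leibler criterion. At fixed separation, the posterior collapses to one cluster at a sharp threshold of order $\sqrt{n/\log n}$, and shatters into order $n$ clusters at a second sharp threshold of order $n/\log n$. The model with a common covariance breaks into singletons at a sharp threshold of order $\sqrt{n\log n}$. The barrier is not special to conjugate priors: with independent cluster parameters, every base measure that the data can override fails by $p\asymp\sqrt n$. In contrast, a mixture whose clusters share an unknown affine transformation recovers the number of clusters for $p$ up to a constant multiple of $n$.

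**Key Words:** Bayes factor; Clustering; Dirichlet process; High dimensional; Mixture model; Number of clusters; Phase transition.

## 1 Introduction

Suppose that $p$ measurements $y_i=(y_{i1},\dots,y_{ip})^T$ are recorded on each of $n$ subjects, who are to be divided into an unknown number of groups. In a gene expression study, $n$ may be in the thousands, while $p$ ranges from tens to tens of thousands depending on how the genes are screened. A standard Bayesian analysis uses the Gaussian mixture

$$
y_i\sim\sum_{h\ge1}\pi_h\,\mathrm N_p(\mu_h,\Sigma_h),\qquad(\mu_h,\Sigma_h)\overset{iid}{\sim}P_0. \tag{1}
$$

The prior on the weights induces a prior $\Pi(\Psi)$ on partitions $\Psi$ of $\{1,\dots,n\}$, and

$$
\Pi(\Psi\mid y)\propto\Pi(\Psi)\prod_{S\in\Psi}m(S),\qquad m(S)=\int\prod_{i\in S}\mathrm N_p(y_i;\mu,\Sigma)\,dP_0(\mu,\Sigma). \tag{2}
$$

We write $k_n$ for the number of clusters in $\Psi$.

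Chandra, Canale and Dunson (2023) studied (2) as $p\to\infty$ with $n$ fixed. They gave conditions under which the posterior selects $k_n=1$ or $k_n=n$, whatever the true grouping. They conjectured that this behavior appears quickly as $p$ increases, and left joint growth of $p$ and $n$ open. Zhou, Gu and Dunson (2025) proved a related fixed-$n$ result for Bernoulli mixtures. In simulations, Jing, Papathomas and Liverani (2022) saw distinct clusters being merged already at $p=20$ and $n=1{,}000$.

Most other theory for $k_n$ keeps $p$ fixed (Miller and Harrison, 2014; Ascolani et al., 2023; Ascolani, 2026) or assumes sparse means (Yao, Xie and Xu, 2022). Bayes factors are known to be inconsistent in some linear models of growing dimension (Moreno, Girón and Casella, 2010). None of these results says how many variables model (1) can tolerate, or whether a better base measure would help.

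We address both questions. First, we locate the transitions, with sharp constants, for the two conjugate models of Chandra et al. Both models break down at $p\approx\sqrt n$, up to logarithms, which confirms the conjecture in quantitative form. Second, we prove that the barrier at $\sqrt n$ holds for every base measure under which posterior means approach sample estimates. Third, we show that it disappears when the clusters share their high-dimensional covariance structure.

Section 2 treats the conjugate models, and Section 3 treats general base measures. Section 4 gives a mixture that remains consistent in proportional dimension, and Section 5 discusses the results. All proofs are in the Appendix.

## 2 Limiting Behavior of Conjugate Mixtures in Growing Dimension

### 2.1 Assumptions on the Data

Throughout, $n\to\infty$ and $p=p_n$. We say that the posterior *concentrates* on a set of partitions if the posterior probability of that set tends to one in probability. The data are independent draws from the latent factor mixture

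$$
y_i=\Lambda\eta_i+e_i,\qquad\eta_i\sim\sum_{a=1}^{k_0}w_a\mathrm N_d(\mu_{0a},\Delta_{0a}),\qquad e_i\sim\mathrm N_p(0,\Sigma_0), \tag{3}
$$

with density $f_0$. This is the model of Chandra et al., with correlated noise allowed. The $\Delta_{0a}$ may be singular. The parameters may vary with $n$, subject to the following conditions.

**(A1)** The integers $d,k_0$ and the weights $w_a>0$ are fixed. For a constant $L$, the eigenvalues of $\Sigma_0$ lie in $[1/L,L]$ and $E\|\Lambda\eta_i\|^2\le Lp$.

**(A2)** The limit $\omega=\lim\frac12\log\{p^{-1}\operatorname{tr}\Sigma_0/|\Sigma_0|^{1/p}\}$ exists.

Condition (A1) allows the signal to grow in proportion to $p$. We call the signal *bounded* if $E\|\Lambda\eta_i\|^2\le L$. The constant $\omega\ge0$ vanishes only when the noise is asymptotically spherical.

We measure cluster structure by

$$
D_j=\inf\{\mathrm{KL}(f_0,f):f\text{ is a mixture of at most }j\text{ Gaussians}\}.
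$$

Thus $D_j=0$ for $j\ge k_0$.

### 2.2 Cluster-Specific Covariances

Let the weights in (1) follow a Dirichlet process with fixed concentration $\alpha$, and let

$$
\Sigma_h\sim\mathrm{IW}(\nu,I_p),\qquad\mu_h\mid\Sigma_h\sim\mathrm N_p(0,\Sigma_h/\kappa),\qquad\nu=p+c_0, \tag{4}
$$

with $\kappa>0$ and $c_0\ge0$ fixed. A general prior location and scale matrix reduce to (4) by an affine change of variables. Define

$$
b_n=\frac{p^2}{4}\log(np),\qquad B_n=\min_{j\ge1}\,(nD_j+jb_n).
$$

**Theorem 1.** *Assume (A1), (A2) and prior (4), and suppose that*

$$
\liminf\frac{p^2\log n}{n}>0,\qquad\limsup\frac{p\log n}{n}<2\omega .
$$

*For every $\epsilon>0$ there is $\beta>0$ such that the posterior concentrates on partitions whose clusters all have at least $\beta n$ members and for which*

$$
nD_{k_n}+k_nb_n\le(1+\epsilon)B_n .
$$

Each cluster is therefore charged $b_n$. This is the Bayesian information criterion's charge for a covariance matrix, plus $(p^2/4)\log p$. Almost all of it pays for directions in which the true clusters do not differ.

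**Corollary 1.** *Assume the conditions of Theorem 1 and fix $\epsilon\in(0,1)$.*

*(i) Suppose that the $D_j$ converge and that $\tau=\max_{j\ge2}\lim(D_1-D_j)/(j-1)>0$. Put*

$$
p^*=\Big(\frac{8\tau n}{3\log n}\Big)^{1/2}.
$$

*The posterior concentrates on $k_n\ge2$ if $p\le(1-\epsilon)p^*$, and on $k_n=1$ if $p\ge(1+\epsilon)p^*$.*

*(ii) For every signal allowed by (A1), the posterior concentrates on $k_n=1$ if $p\ge(1+\epsilon)\sqrt{2dn/3}$.*

As an example, take two equally likely components with a common covariance and Mahalanobis distance $\Delta$. Then $\tau=D_1=\frac12\log(1+\Delta^2/4)-I$, where $I\le\log2$ is the mutual information between label and observation. For $\Delta=6$ and $n=2{,}000$, the leading-order equation $b_n=nD_1$ gives $p\approx19$. Part (ii) shows that even a separation of order $\sqrt p$ delays the collapse only by a factor of order $\sqrt{\log n}$.

The upper limit on $p$ in Theorem 1 marks a second transition.

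**Theorem 2.** *Assume (A1), (A2), a bounded signal and prior (4). If $\liminf p\log n/n>2\omega$, the posterior concentrates on $k_n\ge cn$ for some $c>0$. There is a constant $C$ such that it concentrates on $k_n=n$ if $p\ge n^C$. The latter conclusion also holds when $n$ is fixed and $p\to\infty$.*

For a bounded signal with $\tau,\omega>0$, adding noise variables thus moves a single model through the following phases.

| Dimension | Posterior number of clusters |
|---|---|
| $\epsilon p^*\le p\le(1-\epsilon)p^*$ | at least 2, as given by Theorem 1 |
| $(1+\epsilon)p^*\le p\le(1-\epsilon)\,2\omega n/\log n$ | $1$ |
| $p\ge(1+\epsilon)\,2\omega n/\log n$ | at least $cn$ |
| $p\ge n^C$ | $n$ |

The last assertion of Theorem 2 corrects Corollary 1 in the arXiv version of Chandra et al., which gives $k_n=1$ as the fixed-$n$ limit under (4). That proof needs observations in different clusters to remain non-orthogonal as $p\to\infty$. Its hypotheses do not ensure this, and standard normal data are a counterexample.

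### 2.3 A Common Covariance

Now keep the Dirichlet process, but let all clusters have the same covariance:

$$
\Sigma\sim\mathrm{IW}(\nu,I_p),\qquad\mu_h\mid\Sigma\overset{iid}{\sim}\mathrm N_p(0,\Sigma/\kappa),\qquad p-1<\nu=O(p). \tag{5}
$$

**Theorem 3.** *Assume (A1), a bounded signal, prior (5) and $n^{1/3}\le p=o(n)$. Put*

$$
\chi_n=\frac{\nu p\log(1+1/\kappa)}{2n\log n}.
$$

*If $\liminf\chi_n>1$, the posterior concentrates on $k_n=n$. If $\limsup\chi_n<1$, it concentrates on $k_n\le\beta n$ for every $\beta>0$.*

The mechanism here is different. Prior (5) favors a covariance much smaller than that of the data, and singleton clusters let the means absorb part of the variance. At $p\asymp\sqrt{n\log n}$, this gain exceeds the prior cost of $n$ clusters.

## 3 General Base Measures

One might hope to avoid the collapse by changing the hyperparameters in (4), or by giving up conjugacy. We now allow $P_0$ to be any probability measure on means and covariances, depending arbitrarily on $n$ and $p$.

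Let $\mathcal T_R$ be the set of pairs $T=(\bar y,\Omega)$ with $\|\bar y\|\le R$ and $R^{-1}I\preceq\Omega\preceq RI$. Write $E_{s,T}$ for posterior expectation under $P_0$, given a single Gaussian sample of size $s$ with mean $\bar y$ and covariance $\Omega$. Sample covariances always have divisor $s$.

**(B1)** For every fixed $R$,

$$
\epsilon_n(R)=\sup_{n/2\le s\le n}\ \sup_{T\in\mathcal T_R}\Big[\|E_{s,T}\Sigma^{-1}-\Omega^{-1}\|_2+\|E_{s,T}\{\Sigma^{-1}(\mu-\bar y)\}\|\Big]\to0 .
$$

**(B2)** Merging two clusters lowers $\log\Pi(\Psi)$ by at most a constant times $n$.

Condition (B1) says that a large, well-conditioned sample overrides the prior. It requires no rate, density or tail bound. A normal inverse-Wishart prior with location $\mu_0$ and scale matrix $\Lambda_0$ satisfies it whenever $\nu$, $\kappa$, $\|\Lambda_0\|_2$ and $\kappa\|\mu_0\|^2$ are $o(n)$. Condition (B2) holds for the Dirichlet and Pitman–Yor processes.

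For $0<\beta<1/3$, let $\mathcal A_\beta$ consist of the partitions that have two or more clusters of size at least $\beta n$, with all but $\beta n/2$ of the subjects lying in such clusters. If $k_0\ge2$ and $\beta$ is small, $\mathcal A_\beta$ contains every approximately correct partition.

**Theorem 4.** *Assume (B1), (B2), $p=o(n)$ and $\liminf p^2/n>0$. Fix $\beta$, the constants in (A1), and any sequence $\Sigma_0$ with eigenvalues in $[1/L,L]$. There exist $\mu_*$ and $\Sigma_*$, with $\|\mu_*\|\to0$ and $\|\Sigma_*-\Sigma_0\|_2\to0$, such that for every bounded signal the data*

$$
y_i=\mu_*+\Lambda\eta_i+e_i,\qquad e_i\sim\mathrm N_p(0,\Sigma_*),
$$

*give $\Pi(\mathcal A_\beta\mid y)\to0$ in probability. If each $\epsilon_n(R)$ decays at a polynomial rate, the lower bound on $p$ can be weakened to $p^2\log n/n\to\infty$.*

Every such mixture therefore misses the clusters at covariances arbitrarily close to any given one, however large the fixed separation. We perturb $\Sigma_0$ because $P_0$ might have been tailored to it. Among base measures that are overridden at a polynomial rate, the order $\sqrt{n/\log n}$ in Corollary 1 cannot be improved.

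The proof starts from the fact, familiar from Rissanen (1984), that any prior gives little mass to most small neighborhoods. The difficulty is to show that this cost is paid more than once when there are several clusters, although the marginal likelihood may be irregular. We choose the true parameter at a point where a smooth function touches the log marginal likelihood from above. This device is borrowed from the theory of viscosity solutions (Crandall, Ishii and Lions, 1992).

## 4 An Affine Latent Mixture

### 4.1 Prior Specification

Theorem 4 suggests that the clusters should share their covariance outside a subspace. Consider

$$
y_i=b+Ax_i,\qquad x_i=(u_i,v_i),\qquad u_i\sim\sum_{h\ge1}\pi_h\mathrm N_r(\mu_h,\Delta_h),\qquad v_i\sim\mathrm N_{p-r}(0,I), \tag{6}
$$

where $u_i$ and $v_i$ are independent, and $b$ and the invertible matrix $A$ are unrestricted.

Give $r$ a fixed prior with positive mass on every positive integer, truncated at $p$. The value $r=p$ allows arbitrary cluster-specific covariances. Given $r$, draw the $(\mu_h,\Delta_h)$ independently from a fixed positive continuous density. Let the weights follow a Dirichlet process with concentration $\alpha_n=\exp(-\log^2n)$, which satisfies (B2).

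We eliminate $(A,b)$ by conditioning on the subspace $\mathcal V\subset\mathbb R^n$ spanned by the vector of ones and the columns of the data matrix. Its distribution does not depend on $(A,b)$.

These ingredients have precedents. Invariant marginal likelihoods appear in McCullagh (2008) and Huang and Yang (2016), mixtures on subspaces in Page, Bhattacharya and Dunson (2013), and vanishing concentration parameters in Ohn and Lin (2023).

### 4.2 Consistency

**Theorem 5.** *Let $y_i=b+A(u_i,v_i)$ for any $b$ and invertible $A$, with $v_i$ standard normal and independent of $u_i$. Let the $u_i\in\mathbb R^d$ follow a $k_0$-component Gaussian mixture with fixed positive weights, whose components converge to distinct nondegenerate Gaussians. There are $c,\beta>0$, depending only on the limiting mixture, such that for $p\le cn$ the posterior $\Pi(\cdot\mid\mathcal V)$ concentrates on partitions with exactly $k_0$ clusters, each of size at least $\beta n$.*

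Taking $\Lambda=\Sigma_*^{1/2}(I_d,0)^T$ and a fixed latent mixture in Theorem 4 gives data covered by both theorems. With the same prior on partitions, model (1) then fails at $p\asymp\sqrt n$, while (6) succeeds up to $p\asymp n$. No affine invariant method can go beyond this order, because $\mathcal V=\mathbb R^n$ when $p\ge n-1$.

## 5 Discussion

The failure of Bayesian Gaussian mixtures does not require $p\gg n$. It occurs in the exact posterior while the sample covariance of every true cluster is still accurate in spectral norm. With independent cluster parameters, the model pays repeatedly to learn the same noise covariance. Theorem 3 shows that sharing the covariance is not enough if its prior conflicts with the scale of the data.

Three limitations remain. Theorem 1 does not cover $p=o(\sqrt{n/\log n})$. For spherical noise, Lemmas A.3(c) and A.5 still exclude two clusters of size proportional to $n$ when $p=o(n)$, $\liminf b_n/n>0$ and $\limsup nD_1/b_n<1$, but we do not control the small clusters. Finally, we give no efficient sampler for (6). Davis, Díaz and Wang (2021) give evidence that clustering with unknown covariance can be computationally hard for $p\gg\sqrt n$, so further structure, such as strong factors, may be needed in practice.

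## Appendix

The letters $c,C$ denote positive constants that may change from line to line, and w.h.p. means with probability tending to one. We use standard Wishart theory (Muirhead, 1982) and standard concentration and Vapnik–Chervonenkis (VC) inequalities (Vershynin, 2018).

### Proofs of Section 2

Choose an orthogonal $O$ such that $x_i=O\Sigma_0^{-1/2}y_i=(u_i,v_i)$ carries the whole signal in $u_i\in\mathbb R^d$. Put $q=p-d$. Then $v_i\sim\mathrm N_q(0,I)$ is independent of $u_i$, and

$$
u_i\sim g=\sum_aw_ag_a,\qquad g_a=\mathrm N_d(\theta_a,\Omega_a),\qquad\Omega_a\succeq I,\qquad\|\theta_a\|^2+\|\Omega_a\|_2\le Cp .
$$

For a subject from component $a$, write $x_i=(\theta_a,0)+R_a\xi_i$, where $R_a=\operatorname{diag}(\Omega_a^{1/2},I_q)$ and $\xi_i\sim\mathrm N_p(0,I)$.

Replacing $f_0$ by $g$ does not change $D_j$: one inequality follows by marginalization, and the other by taking products with $\mathrm N_q(0,I)$. In particular, $D_1\le(d/2)\log p+C$. When $p\ge n^{1/3}$, w.h.p.

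$$
\|x_i\|^2\le Cp\log n\quad\text{and}\quad\big|\|v_i\|^2-p\big|\le p^{3/4}\qquad\text{for all }i. \tag{A.1}
$$

Put $H=\frac12\log|2\pi e\Sigma_0|$. For a set $S$, let $s=|S|$, let $Y_S$ be its $s\times p$ data matrix, and let $W_S=Y_S^T\{I-11^T/(s+\kappa)\}Y_S$. Under (4),

$$
\begin{aligned}
m(S)&=\pi^{-sp/2}\,\Gamma_s\,(1+s/\kappa)^{-p/2}\,|I_p+W_S|^{-(\nu+s)/2}\\
&=\pi^{-sp/2}\,\Gamma_s\,(1+s/\kappa)^{(c_0+s)/2}\,|I_s+11^T/\kappa+Y_SY_S^T|^{-(\nu+s)/2}.
\end{aligned} \tag{A.2}
$$

Here $\Gamma_s=\prod_{j=1}^{\ell}\Gamma\{(c_0+N+j)/2\}/\Gamma\{(c_0+j)/2\}$, with $\ell=\min(s,p)$ and $N=\max(s,p)$. Stirling's formula gives

$$
\log\Gamma_s=\frac{sp}{2}\log\frac N{2e}+\frac{\ell^2}{4}\log\frac N\ell+O(\ell^2+\ell\log N). \tag{A.3}
$$

Let $Q_S$ be the law with density $m(S)$, and let $Q_\Psi=\prod_{S\in\Psi}Q_S$. Put

$$
Z=\sum_\Psi\Pi(\Psi)\prod_{S\in\Psi}m(S)\Big/\prod_if_0(y_i).
$$

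We use the classical first-moment argument of Schwartz (1965). For any event $G$, any set $\mathcal A$ of partitions and any number $z$,

$$
E\big[\Pi(\mathcal A\mid y)\,1_G\,1\{Z\ge e^{-z}\}\big]\le e^z\max_{\Psi\in\mathcal A}Q_\Psi(G). \tag{A.4}
$$

**Lemma A.1.** *Let $X$ have $\ell$ independent $\mathrm N(0,K)$ columns, with $\|K\|_2\le L$, and let $\sigma_1^2,\dots,\sigma_\ell^2$ be the eigenvalues of $X^TX$. With probability at least $1-e^{-z}$,*

$$
\sum_j\big(|\sigma_j-\sqrt{\operatorname{tr}K}|-C\sqrt\ell\big)_+^2\le2Lz .
$$

*Proof.* Bernstein's inequality and a net give $\|X^TX-(\operatorname{tr}K)I\|_2\le C(\sqrt{\ell\operatorname{tr}K}+\ell)$ with probability at least $1/2$. So the left side has median zero. By Mirsky's inequality, its square root is a 1-Lipschitz function of $X$ in Frobenius norm. Gaussian concentration gives the result. ∎

**Lemma A.2.** *Assume (A1), (A2) and $p\ge n^{1/3}$. There are $\delta,c_1>0$ and events $E_S$, determined by $Y_S$, that w.h.p. hold for all $S$ and have the following properties uniformly in $S$.*

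*(a) If $s\le\delta p$, then $\log m(S)\le-s\{H+(\omega-o(1))p\}$ on $E_S$, and $\log Q_S(E_S)\le-(\omega-o(1))sp$.*

*(b) If $s>\delta p$, then $\log Q_S(E_S)\le-c_1p^2\log p$.*

*Proof.* Let $t=\operatorname{tr}\Sigma_0$, and let $P$ project onto the orthogonal complement of the columns of $\Lambda$. The rows of $Y_SP$ are independent $\mathrm N(0,P\Sigma_0P)$, and $\operatorname{tr}P\Sigma_0P=t-O(1)$. Apply Lemma A.1 with $z=2s\log n$ and take a union bound over $S$.

If $\delta$ is small and $s\le\delta p$, at most $Cs\log n/p$ singular values $\sigma_j$ of $Y_SP$ are below $\sqrt t/2$. The others satisfy $\log\sigma_j^2\ge\log t-C|\sigma_j-\sqrt t|/\sqrt p$. Also $\sum_j|\sigma_j-\sqrt t|\le Cs\sqrt{s+\log n}$. Hence

$$
\log|I+Y_SY_S^T|\ge\sum_j\log(1+\sigma_j^2)\ge s\log t-Cs\sqrt{s/p}-o(s).
$$

Insert this in the second form of (A.2), and use (A.3) and the inequality $Cs^{3/2}p^{1/2}\le(s^2/40)\log p+o(sp)$. Since $(p/2)\log(2\pi et/p)=H+(\omega+o(1))p$, we obtain

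$$
\log m(S)\le-s\{H+(\omega-o(1))p\}-(s^2/5)\log p. \tag{A.5}
$$

Let $E_S$ be the event that (A.5) holds and that (A.1) holds for $i\in S$. The set of $y_i$ satisfying (A.1) has volume at most $e^{H+o(p)}$. Therefore $\log Q_S(E_S)\le-(\omega-o(1))sp-(s^2/5)\log p$, which proves (a). For (b), put $E_S=E_{S'}$, where $S'$ consists of the first $\lfloor\delta p\rfloor$ members of $S$. ∎

Let $\hat\Sigma_S$ be the sample covariance of $(x_i)_{i\in S}$, and let $M_S$ be the lower right $q\times q$ block of $\hat\Sigma_S^{-1}$. Put $r_n=1+p/\sqrt n$.

**Lemma A.3.** *Assume (A1) and $p=o(n)$, and fix $\beta>0$. W.h.p., (a) and (b) hold for all $S$ with $s\ge\beta n$.*

*(a) The sample mean and covariance of $(\xi_i)_{i\in S}$ satisfy $\|\bar\xi_S\|\le C$, $cI\preceq\operatorname{Cov}_S(\xi)\preceq CI$ and $\|\operatorname{Cov}_S(\xi)-I\|_F\le Cr_n$.*

*(b) We have $\hat\Sigma_S\succeq cI$, and the event $F_S=\{\|M_S-I\|_F\le Cr_n\}$ holds. If $S$ contains $\beta n$ members of component $a$, then $R_a\hat\Sigma_S^{-1}R_a\preceq CI$, and $z^T\hat\Sigma_S^{-1}z\le C$ for $z=\bar x_S-(\theta_a,0)$.*

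*(c) If also $\liminf p^2\log n/n>0$, then under $Q_S$ the event $F_S$ is independent of $(u_i)_{i\in S}$, and $\log Q_S(F_S)\le-(1-o(1))b_n$ for $s\ge\beta n$.*

*Proof.* (a) The upper bounds follow from $\sum_{i\le n}\xi_i\xi_i^T\preceq2nI$. Slabs have VC dimension $O(p)=o(n)$, so w.h.p. no slab of width $\beta/2$ contains $\beta n/2$ of the $\xi_i$. This gives the lower bound. Lemma A.1 with $z=n$ gives $\sum_j(\sigma_j-\sqrt s)^2\le C(p^2+n)$ for the singular values of every submatrix $(\xi_i)_{i\in S}$. This gives the Frobenius bound.

(b) Let $S_a$ be the part of $S$ from component $a$. Some $S_a$ has at least $\beta n/k_0$ members. For any such $a$, part (a) with $\beta/k_0$ in place of $\beta$ yields

$$
\hat\Sigma_S\succeq c\{R_a^2+(\bar x_{S_a}-\bar x_S)(\bar x_{S_a}-\bar x_S)^T\}.
$$

Since $\bar x_{S_a}=(\theta_a,0)+R_a\bar\xi_{S_a}$, the claims about $\hat\Sigma_S$ follow. The matrix $M_S^{-1}\succeq cI$ differs from $\operatorname{Cov}_S(v)$ by a bounded matrix of rank at most $d$. Hence $F_S$ holds.

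(c) Let $\Theta$ be the lower right block of the cluster's precision matrix in the $x$ coordinates. Under $P_0$, it is $\mathrm{Wishart}_q(\nu,B)$ with $B\succeq I/L$, and it is independent of the mean and covariance of $u$. The matrix $sM_S^{-1}$ is the residual sum of squares from regressing $v$ on $(1,u)$. So it equals $\Theta^{-1/2}W\Theta^{-1/2}$, where $W\sim\mathrm{Wishart}_q(s-d-1,I)$ is independent of $\Theta$ and the $u_i$. This proves the independence claim.

The matrix $M_S$ has the same eigenvalues as $M'=sW^{-1/2}\Theta W^{-1/2}$. Given $W$, the matrix $M'$ is Wishart, with density at most

$$
|M'|^{(\nu-q-1)/2}\,|W/s|^{\nu/2}\,|B|^{-\nu/2}\big/\big\{2^{\nu q/2}\Gamma_q(\nu/2)\big\},
$$

where $\Gamma_q(\cdot)$ is the multivariate gamma function. On the ball $\|M'-I\|_F\le Cr_n$ we have $|M'|\le C^q$. Moreover, $E|W/s|^{\nu/2}\le(1+\nu/s)^{\nu q/2}$ and $\log\Gamma_q(\nu/2)=(p^2/4)\log p+O(p^2)$. The ball has volume at most $(Cr_n/p)^{q(q+1)/2}$, and $r_n/p\le C\sqrt{\log n/n}$. Multiplying these bounds gives $\log Q_S(F_S)\le-b_n+O(p^2\log\log n)$. ∎

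**Lemma A.4.** *Fix $j\le k_0$ and $\epsilon\in(0,1)$.*

*(a) For every mixture $f$ of at most $j$ Gaussians on $\mathbb R^d$, we have $E_g\log^2(g/f)\le C\{1+\mathrm{KL}(g,f)\}^2$.*

*(b) There are $\zeta>0$ and an event $U$, holding w.h.p., with the following property. If $j$ clusters of $\Psi$ together contain all but $\zeta n$ subjects, then $U$ implies an event $U'$, determined by the $u_i$ in those clusters, with $\log Q_\Psi(U')\le-(1-\epsilon)nD_j+2\epsilon n$.*

*Proof.* Write $f=\sum_h\pi_hf_h$ and $\psi=\log(g/f)$. For $u=\theta_a+\Omega_a^{1/2}\xi$,

$$
\log(g_a/f_h)(u)=-\log|\det B|+(\|B\xi+b\|^2-\|\xi\|^2)/2,
$$

where $B$ and $b$ depend on $(a,h)$. Let $\tilde f_h$ be $f_h$ with its covariance multiplied by a constant $R$. Then

$$
\mathrm{KL}(g_a,\tilde f_h)=-\log|\det B|+(\|B\|_F^2+\|b\|^2)/(2R)+(d/2)(\log R-1).
$$

Put $J_a=\min_h\{\mathrm{KL}(g_a,\tilde f_h)-\log\pi_h\}$ and $\bar J=\sum_aw_aJ_a$. By convexity, $D_j\le\mathrm{KL}(g,\sum_h\pi_h\tilde f_h)\le\bar J$.

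Choose $R=R(\epsilon)$ large. With probability at least $1-\epsilon/4$, we have $\|\xi\|^2\le R$ and $\|B\xi+b\|^2\ge(\|B\|_F^2+\|b\|^2)/R$ for all $h$. The second statement follows by applying a Gaussian small-ball bound to the coordinate of $B\xi+b$ with the largest second moment. Since $g\ge w_ag_a$ and $f\le j\max_h\pi_hf_h$,

$$
g_a\{\psi>J_a-C\}\ge1-\epsilon/4. \tag{A.6}
$$

In the other direction, the minimizing $h$ gives $\psi\le\log(g/g_a)+C(1+J_a)(1+\|\xi\|^2)$. We also have $g_a\{g/g_a>e^t\}\le e^{-t}$ and $g\{\psi<-t\}\le e^{-t}$. It follows that

$$
E_g\psi^2\le C(1+\bar J)^2,\qquad\mathrm{KL}(g,f)\ge\bar J/2-C. \tag{A.7}
$$

This proves (a).

The sets $\{g>e^tf\}$, indexed by $t$ and the parameters of $g$ and $f$, form a definable family in the real exponential field. Such families have finite VC dimension (Wilkie, 1996; Laskowski, 1992). So w.h.p. the empirical measure of the $u_i$ is within $\zeta$ of $g$ on all these sets. Call this event $U$. If $A$ is the union of the $j$ clusters, then $U$ implies

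$$
U'=\big\{\#\{i\in A:\psi(u_i)>t\}\ge n(g\{\psi>t\}-2\zeta)\ \text{ for all }f,t\big\}.
$$

Under $Q_\Psi$, condition on the cluster parameters, and let $f$ be the average of the laws of $u_i$ over $i\in A$. Put $M=\log(1/\epsilon)$ and $\psi_M=\max(\psi,-M)$. By the arithmetic–geometric mean inequality,

$$
E\exp\Big\{\sum_{i\in A}\psi_M(u_i)\Big\}\le(E_fe^{\psi_M})^{|A|}\le e^{\epsilon n}.
$$

On $U'$, the sum is at least $nI$, where $I=\int_{-M}^\infty(g\{\psi>t\}-2\zeta)_+\,dt-M$. By Markov's inequality, it suffices to prove $I\ge(1-\epsilon)D_j-\epsilon$.

If $8\zeta\le\epsilon\min_aw_a$, then (A.6) gives $I\ge(1-\epsilon/2)\bar J-C-M$. This is enough when $\bar J\ge2(C+M)/\epsilon$. Otherwise, (A.7) bounds $E_g\psi^2$ by a constant $C'$ that does not depend on $\zeta$. Then $I\ge\mathrm{KL}(g,f)-2M\zeta-3\sqrt{C'\zeta}\ge D_j-\epsilon$ for small $\zeta$. ∎

**Lemma A.5.** *Assume (A1), $p=o(n)$ and $\liminf p^2\log n/n>0$. Then $\log Z\ge-(1+o(1))B_n$ w.h.p.*

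*Proof.* Fix $j\le k_0$, and take a $j$-component mixture $f'$ with $\mathrm{KL}(g,f')\le D_j+1/n$. We first smooth it. Let $\gamma=1/\log n$, $f=f'*\mathrm N(0,\gamma I)$ and $g'=\sum_aw_a\mathrm N(\theta_a,\Omega_a-\gamma I)$. Data processing gives $\mathrm{KL}(g,f)\le\mathrm{KL}(g',f')$.

With $\lambda=(1-\gamma)^{d/2}$, we have $g\ge\lambda g'$. So $g$ is a two-part mixture containing $g'$, and $\lambda\,\mathrm{KL}(g',f')$ exceeds $\mathrm{KL}(g,f')$ by at most the binary entropy of $\lambda$. Thus $\mathrm{KL}(g,f)\le D_j+o(1+D_j)$. By Lemma A.4(a) and Chebyshev's inequality, w.h.p.

$$
\sum_i\log(g/f)(u_i)\le nD_j+o(n+nD_j). \tag{A.8}
$$

Take the product of a component of $f$ with $\mathrm N_q(0,I)$ and return to the $y$ coordinates. The result is a Gaussian density $\phi_h$ with covariance $\Omega\succeq(\gamma/L)I$. Concavity of the log determinant gives

$$
\log|I+W_S|\le\log|s\Omega|+s^{-1}\operatorname{tr}\{\Omega^{-1}(I+W_S)\}-p .
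$$

By (A.1), $\operatorname{tr}\Omega^{-1}+\kappa\bar y_S^T\Omega^{-1}\bar y_S=o(p^2)$. Hence, for every $S$,

$$
-\frac s2\log|I+W_S|\ge\sum_{i\in S}\log\phi_h(y_i)+\frac{sp}2\log\frac{2\pi e}s-o(p^2).
$$

Since $W_S$ has rank at most $\ell$, (A.1) also gives $\log|I+W_S|\le\ell\log(CN\log n)$. Substituting in (A.2) and (A.3),

$$
\log m(S)-\sum_{i\in S}\log\phi_h(y_i)\ge\frac{\ell^2}4\log\frac N\ell-\frac{p\ell}2\log N-o(b_n)\ge-(1+o(1))b_n .
$$

For a partition with at most $j$ clusters, of sizes $n_h$, the Dirichlet process gives $\Pi(\Psi)\ge n^{-C}\prod_hn_h!/n!\ge n^{-C}\prod_h\pi_h^{n_h}$. Summing over allocations to the components of $f$,

$$
Z\ge e^{-(1+o(1))jb_n}\prod_i(f/g)(u_i).
$$

The lemma follows from (A.8) and $n=O(b_n)$. ∎

**Proof of Theorem 1.** Call a cluster *small* if $s\le\delta p$, *large* if $s\ge\beta n$, and *medium* otherwise. We have $b_n\le B_n\le k_0b_n$, $n=O(b_n)$, $b_n=O(np)$ and $B_n\le b_n+o(np)$.

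Choose $c_2>0$ with $c_1p^2\log p\ge c_2b_n$, and put $T=(k_0+1)/c_2$. We may assume that $\epsilon$ is small. Take $\zeta$ from Lemma A.4, valid for all $j\le k_0$, and choose $\beta$ so that

$$
(T+1)\beta\le\zeta,\qquad\beta<\tfrac12\min_aw_a,\qquad(1-T\beta)\omega>\limsup\frac{p\log n}{2n}.
$$

*Step 1: the large and medium clusters.* Let $G$ be the intersection of $U$, all the $E_S$, and the $F_S$ for large $S$. Suppose that $\Psi$ has $j$ large clusters, $j'$ medium clusters and $n_0$ subjects in small clusters. Clusters are independent under $Q_\Psi$, so

$$
-\log Q_\Psi(G)\ge(1-o(1))jb_n+c_2j'b_n+(\omega-o(1))pn_0. \tag{A.9}
$$

By (A.4) and Lemma A.5, we may discard the partitions for which $-\log Q_\Psi(G)\ge B_n+cb_n$, for any fixed $c>0$. This removes three cases.

- If $j'>T$, the right side of (A.9) is at least $(k_0+1)b_n$.
- If $j'\le T$ and $j=0$, then $n_0\ge(1-T\beta)n$. The claim follows from the choice of $\beta$ and $b_n\le(p^2/2)\log n$.
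- If $j\ge1$ and $n_0\ge\beta n$, the right side is at least $b_n+(\omega\beta-o(1))np$.

In the remaining case, the large clusters contain all but $\zeta n$ subjects. By Lemma A.4(b) and the independence in Lemma A.3(c), we may add $(1-\epsilon)nD_j-2\epsilon n$ to the right side of (A.9). This is trivially allowed when $j>k_0$. Thus

$$
-\log Q_\Psi(G)\ge(1-\epsilon)(nD_j+jb_n)+c_2j'b_n-2\epsilon n .
$$

For small $\epsilon$, the posterior therefore concentrates on partitions with $j'=0$, $n_0<\beta n$ and $nD_j+jb_n\le(1+C\epsilon)B_n$. Here $C$ does not depend on $\epsilon$.

*Step 2: there are no small clusters.* Give a partition the weight $\prod_S\alpha(s-1)!\,m(S)$, which is proportional to its posterior probability. For a nonempty set $D$ with $|D|<\beta n$, let $Z_D$ be the total weight of the partitions $\Phi$ of $D^c$ into large clusters. By Lemma A.2(a), the partitions that have no medium cluster, and whose small clusters have union $D$, have total weight at most

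$$
Z_D\,n^{C|D|}\exp\big[-|D|\{H+(\omega-o(1))p\}\big]. \tag{A.10}
$$

We compare these with partitions that absorb $D$. Given $\Phi$, add each $i\in D$ from component $a$ to the cluster $S\in\Phi$ with the most members of that component. W.h.p. this cluster has at least $\beta w_an/3$ such members, so Lemma A.3(b) applies with a smaller $\beta$. Different $\Phi$ give different partitions.

By Jensen's inequality, absorbing $D$ increases the log weight of $\Phi$ by at least the sum over $i\in D$ of $E\{\log\mathrm N_p(y_i;\mu,\Sigma)\mid Y_S\}$. Since $E\log\chi^2_l\ge\log(l-1)$, each term is at least

$$
-\frac12\log\Big|\frac{2\pi(I+W_S)}s\Big|-\frac{\nu+s}{2s}(x_i-\hat x)^T\hat\Sigma_S^{-1}(x_i-\hat x)-1,\qquad\hat x=\frac{s\bar x_S}{s+\kappa}.
$$

Apply the arithmetic–geometric mean inequality to the two diagonal blocks in the $x$ coordinates. With (A.1), this gives $\log|(I+W_S)/s|\le\log|\Sigma_0|+o(p)$.

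By Lemma A.3(b), $x_i-\hat x=R_a\xi_i+z$ with $z^T\hat\Sigma_S^{-1}z\le C$. Moreover, $\operatorname{tr}(R_a\hat\Sigma_S^{-1}R_a)\le Cd+\operatorname{tr}M_S\le(1+o(1))p$. Each term is therefore at least

$$
-H-\tfrac12(\xi_i^TA_{i,\Phi}\,\xi_i-p)-o(p),\qquad0\preceq A_{i,\Phi}\preceq CI,\qquad\operatorname{tr}A_{i,\Phi}\le(1+o(1))p .
$$

Let $\bar A_i$ be the average of $A_{i,\Phi}$ under the normalized weights of $\Phi$. A second application of Jensen's inequality shows that the absorbing partitions have total weight at least

$$
Z_D\exp\Big[-\sum_{i\in D}\big\{H+\tfrac12(\xi_i^T\bar A_i\xi_i-p)+o(p)\big\}\Big]. \tag{A.11}
$$

The matrices $\bar A_i$ depend only on the true labels and the data outside $D$. So they are independent of $(\xi_i)_{i\in D}$. Whenever they satisfy the bounds above, Bernstein's inequality gives $\sum_{i\in D}\xi_i^T\bar A_i\xi_i\le(1+\omega)p|D|$, except with conditional probability $e^{-cp|D|}$. Hence this holds w.h.p. for all $D$.

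Divide (A.10) by (A.11) and sum over $D$. The remaining posterior mass of partitions with a small cluster is at most $\sum_{l\ge1}n^{Cl}e^{-(\omega/2-o(1))pl}\to0$. ∎

**Proof of Corollary 1.** The function $b_n$ increases with $p$, and $b_n/n\to\tau$ at $p=p^*$. Above $(1+\epsilon)p^*$, the value $j=1$ minimizes $nD_j+jb_n$ with a margin of order $b_n$. Below $(1-\epsilon)p^*$, it is beaten by such a margin. This gives (i). Under the condition in (ii), $D_1\le(d/2)\log p+C$ gives $\limsup nD_1/b_n<1$, so $j=1$ again wins by such a margin. ∎

**Proof of Theorem 2.** Let $t=\operatorname{tr}\Sigma_0$. W.h.p. $\|y_i\|^2=(1+o(1))t$ uniformly in $i$. Then $\log m(\{i\})=-H-(\omega+o(1))p$, while $\log f_0(y_i)\le-H+o(p)$. The partition into singletons has prior probability $e^{-O(n\log n)}$. Hence $\log Z\ge-(\omega+o(1))np$.

We claim that every cluster with $s>\delta p$ has $Q_S(E_S)$ or $Q_S(F_S)$ at most $\exp(-\omega sp-cnp)$. By passing to subsequences, we may assume that $p\log n/n$ diverges or converges. If it diverges, Lemma A.2(b) proves the claim. If it converges, that lemma covers $s<\beta n$ for small $\beta$. Lemma A.3(c) then covers $s\ge\beta n$, because $\liminf b_n/(np)>\omega$. By Lemma A.2(a) and (A.4), the posterior concentrates on partitions whose clusters all have $s\le\delta p$.

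For such clusters we bound $\rho(S)=m(S)/\prod_{i\in S}m(\{i\})$. W.h.p. $\max_i\|\Lambda\eta_i\|^2\le C\log n$. By Lemma A.1 and Mirsky's inequality, the singular values of $Y_S$ satisfy $\sum_j(\sigma_j-\sqrt t)^2\le C(s^2+s\log n)$, and at most $Cs\log n/p$ of them are below $\sqrt t/2$. For $\sigma\ge\sqrt t/2$,

$$
\log(1+\sigma^2)\ge\log t+(\sigma^2/t-1)-C(\sigma-\sqrt t)^2/t .
$$

Each smaller singular value violates this by at most $\log t$. Such values occur only if $s\ge cp/\log n$, so their total effect is $O(s^2/p)$. Since $\sum_j\sigma_j^2=\sum_{i\in S}\|y_i\|^2$,

$$
\log|I+Y_SY_S^T|\ge\sum_{i\in S}\log(1+1/\kappa+\|y_i\|^2)-C(s^2+s\log n)/p .
$$

Also, $\log(\Gamma_s/\Gamma_1^s)\le\frac14s(s-1)\log p+Cs^2$. The second form of (A.2) now gives

$$
\log\rho(S)\le-\tfrac14s(s-1)\log p+C(s^2+s\log n). \tag{A.12}
$$

For $s\ge2$, this is at most $-(s^2/10)\log p+Cs\log n$. Comparing with the singleton partition shows that the posterior concentrates on $\sum_Ss^2\le C'n$ for a large constant $C'$. The Cauchy–Schwarz inequality then gives $k_n\ge n/C'$.

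If $p\ge n^C$ for a large $C$, then (A.12) applies to all $S$, and $\sum_{S:s\ge2}\alpha^{1-s}(s-1)!\,\rho(S)\to0$. The posterior odds against $k_n=n$ are at most the exponential of this sum minus one. For fixed $n$, we have $Y_SY_S^T=tI+O_P(\sqrt p)$, and the same calculation gives $\rho(S)=O_P(p^{-s(s-1)/4})$. ∎

**Proof of Theorem 3.** Let $Y$ be the full data matrix, and let $V$ have rows $v_i^T$. Integrating out the parameters gives $\Pi(\Psi\mid y)\propto\Pi(\Psi)F(K)$, where

$$
F(K)=|K|^{p/2}\,|I+Y^TKY|^{-(\nu+n)/2}
$$

and $K$ is block diagonal with blocks $I_s-11^T/(s+\kappa)$. Put $\lambda=\kappa/(1+\kappa)$. The matrix $K$ has $n-k_n$ unit eigenvalues and $k_n$ eigenvalues in $(0,\lambda]$. Their average $\bar\lambda$ is at least $\max(\lambda,1-k_n/n)$.

Call $\Pi(\Psi)F(K)/F(I)$ the weight of $\Psi$. Since $p=o(n)$, w.h.p. $Y^TY$ lies between $(1\pm o(1))\,nE(y_1y_1^T)$ in the semidefinite order. The one-cluster partition has log weight at least $-Cp\log n$. The singleton partition has $K=\lambda I$ and log weight

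$$
\tfrac12\nu p\log(1/\lambda)-(1+o(1))n\log n. \tag{A.13}
$$

Apply Lemma A.1 to $K^{1/2}V$ with $z=2n\log n$. W.h.p., for every partition, all but $C\log^2n$ of its singular values are at least $(1-o(1))\sqrt{n\bar\lambda}$. Also $|I+Y^TKY|\ge|\Sigma_0|\,L^{-d}\,|I/L+V^TKV|$. Uniformly in $\Psi$, it follows that

$$
\log|I+Y^TKY|\ge\log|I+Y^TY|+p\log\bar\lambda-o(p). \tag{A.14}
$$

Fix a small $\beta>0$ and consider three ranges of $k_n$.

*(i) $\beta n<k_n<(1-\beta)n$.* At least $\beta n$ eigenvalues of $K$ differ from $\bar\lambda$ by $(1-\lambda)/2$ or more. Hence $\log|K|\le n\log\bar\lambda-cn$. By (A.14), these partitions have total weight at most $e^{-cnp}$, which is negligible beside the one-cluster partition.

*(ii) $(1-\beta)n\le k_n<n$.* Let $D$ be the set of subjects outside singletons, and put $l=|D|\le2\beta n$. On $D$, write $K=\lambda(I+M)$. Then $-I\prec M\preceq I/\kappa$, and $1/\kappa$ is an eigenvalue of $M$ with multiplicity at least $l/2$. Let $J$ be the $D\times D$ block of $\lambda Y(I+\lambda Y^TY)^{-1}Y^T$. Then

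$$
F(K)/F(\lambda I)=|I+M|^{p/2}\,|I+J^{1/2}MJ^{1/2}|^{-(\nu+n)/2}.
$$

The matrix $nJ$ lies between $(1\pm o(1))$ times the matrix with entries $v_i^Tv_{i'}+u_i^T(Eu_1u_1^T)^{-1}u_{i'}$. Lemma A.1 and the bound $\sum_{i\le n}\|u_i\|^4\le Cn$ give $\|J\|_2\le C\sqrt\beta$, uniformly in $D$.

There are at most $n^{2l}$ partitions with a given $l$, and $\log n=o(p)$. Apply Bernstein's inequality to the positive and negative parts of $M$, and use $\max_i\|u_i\|^2\le C\log n$. This gives, uniformly, $n\operatorname{tr}(MJ)=p\operatorname{tr}M+o(pl)$ and $n\operatorname{tr}J\le2pl$. Since $\log(1+x)\ge x-x^2$ for $x\ge-1/2$,

$$
\log\frac{F(K)}{F(\lambda I)}\le-\frac p2\big(\operatorname{tr}M-\log|I+M|\big)+C\sqrt\beta\,pl\le-cpl .
$$

The prior odds against the singleton partition are at most $n^{Cl}$. So this whole range is negligible beside the singleton partition.

*(iii) $k_n\le\beta n$.* Put $\rho(K)=|K|^{p/2}(|Y^TY|/|Y^TKY|)^{n/2}$. This is the matrix angular central Gaussian density with respect to the uniform law of the column span (Chikuse, 1990). It therefore has mean one when $\Lambda=0$. In that case, the event $\sum_\Psi\Pi(\Psi)\rho(K)>\exp(n\sqrt{\log n})$ has probability at most $\exp(-n\sqrt{\log n})$.

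The true law has Kullback–Leibler divergence $O(n)$ from the law with $\Lambda=0$, so the event has true probability $o(1)$. Use (A.14) for the remaining exponent $\nu/2$ in $F$. The total log weight of this range is then at most $\beta\nu p+o(\nu p+n\log n)$.

If $\liminf\chi_n>1$ and $\beta$ is small, (A.13) dominates range (iii), which includes the one-cluster partition. So the posterior concentrates on $k_n=n$. If $\limsup\chi_n<1$, the one-cluster partition dominates (A.13), and only range (iii) remains. ∎

### Proofs of Section 3

**Proof of Theorem 4.** We identify a pair consisting of a mean and a covariance with the corresponding Gaussian law. For a sample with statistic $T=(\bar y,\Omega)$, the average log likelihood at $\theta=(\mu,\Sigma)$ is

$$
\mathcal L(\theta,T)=-\tfrac12\log|2\pi e\Omega|-\mathrm{KL}(T,\theta).
$$

It is affine in the moments $(\bar y,\Omega+\bar y\bar y^T)$.

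Suppose that $\|\mu_*\|\le1$ and that the eigenvalues of $\Sigma_*$ lie in $[1/(3L),3L]$. Put $T_*=(\mu_*,\Sigma_*)$. For sets of size at least $\beta n$, a bounded signal changes the sample mean by a bounded vector, and the sample covariance by a bounded matrix of rank at most $2d$. So Lemma A.3(a) and (b) give a constant $R\ge4L$, independent of $T_*$, such that w.h.p.

$$
T_S\in\mathcal T_R\quad\text{and}\quad\mathrm{KL}(T_S,T_*)\le C(1+p^2/n)\qquad\text{whenever }s\ge\beta n. \tag{A.15}
$$

Put $s_0=\lfloor(1-\beta)n\rfloor$ and $\epsilon=\epsilon_n(R)+\sqrt{p/n}$, so that $\epsilon\to0$.

*Step 1: a neighborhood with little prior mass.* Let $X$ be a symmetric matrix with independent standard normal entries on and above the diagonal. Put $\Theta=\Sigma_0^{-1}+\sqrt{\epsilon/p}\,X$. For a constant $C_1$ to be fixed in Step 3, let

$$
\mathcal B=\{(\mu,\Sigma):\|\Sigma^{-1}-\Theta\|_F\le C_1\epsilon\sqrt p\}.
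$$

Each fixed $(\mu,\Sigma)$ lies in $\mathcal B$ with probability at most $(C\sqrt\epsilon)^{p(p+1)/2}$, by the volume of a Euclidean ball. Also, $\|X\|_2\le3\sqrt p$ with probability at least $1/2$. By Fubini's theorem, we can fix $\Theta$ such that

$$
\|\Theta-\Sigma_0^{-1}\|_2\le3\sqrt\epsilon,\qquad P_0(\mathcal B)\le2(C\sqrt\epsilon)^{p(p+1)/2}. \tag{A.16}
$$

For large $n$, the eigenvalues of $\Theta$ lie in $[1/(2L),2L]$.

*Step 2: the contact point.* Let $T_*=(\mu_*,\Sigma_*)$ maximize, over the compact set $\mathcal T_R$, the smooth function

$$
\Phi(T)=\log\int e^{-s_0\mathrm{KL}(T,\theta)}\,dP_0(\theta)-s_0\,\mathrm{KL}\{T,(0,\Theta^{-1})\}.
$$

Its derivatives are

$$
-\frac2{s_0}\nabla_\Omega\Phi=(E_{s_0,T}\Sigma^{-1}-\Omega^{-1})+(\Theta-\Omega^{-1}),\qquad-\frac1{s_0}\nabla_{\bar y}\Phi=E_{s_0,T}\{\Sigma^{-1}(\bar y-\mu)\}+\Theta\bar y .
$$

By (B1), the first term in each expression has norm at most $\epsilon$. Since $R\ge4L$, lowering an eigenvalue of $\Omega$ equal to $R$ strictly increases $\Phi$. So does raising an eigenvalue equal to $1/R$, or shrinking a vector $\bar y$ of norm $R$. Hence $T_*$ is an interior point and both derivatives vanish there.

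Let $\rho$ be the posterior given a sample of size $s_0$ with statistic $T_*$. The vanishing derivatives give

$$
\|\Sigma_*^{-1}-\Theta\|_2\le\epsilon,\qquad\|\mu_*\|\le2L\epsilon,\qquad\|E_\rho\Sigma^{-1}-\Theta\|_2\le2\epsilon .
$$

In particular, $T_*$ converges as the theorem requires.

Put $G(T)=\log\int e^{s_0\mathcal L(\theta,T)}\,dP_0(\theta)$ and $K=\mathrm{KL}(\rho,P_0)$. As a function of the moments, the tangent to $G$ at $T_*$ is $s_0E_\rho\mathcal L(\theta,T)-K$. Moreover, $\Phi$ equals $G-2s_0\mathrm{KL}(\cdot,T_*)$ plus an affine function of the moments. Maximality at the interior point $T_*$ therefore gives

$$
G(T)\le s_0E_\rho\mathcal L(\theta,T)-K+2s_0\mathrm{KL}(T,T_*)\qquad\text{for all }T\in\mathcal T_R, \tag{A.17}
$$

with equality at $T_*$.

*Step 3: $K$ is large.* For a symmetric matrix $M$, compare second derivatives in (A.17) along $(\mu_*,\Sigma_*+xM)$ at $x=0$. This gives

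$$
\tfrac14s_0^2\operatorname{Var}_\rho\{\operatorname{tr}(\Sigma^{-1}M)\}\le s_0\operatorname{tr}\{(\Sigma_*^{-1}M)^2\}.
$$

Summing over an orthonormal basis yields $E_\rho\|\Sigma^{-1}-E_\rho\Sigma^{-1}\|_F^2\le Cp^2/n\le C\epsilon^2p$, where $C$ depends only on $L$. We can therefore choose $C_1$, depending only on $L$, so that $\rho(\mathcal B)\ge1/2$. Data processing and (A.16) give

$$
K\ge\tfrac12\log\{1/P_0(\mathcal B)\}-\log2\ge(p^2/8)\log(1/\epsilon)-Cp^2 .
$$

Under either growth condition in the theorem, $K/(n+p^2)\to\infty$.

*Step 4: merging.* Let $\Psi\in\mathcal A_\beta$. Let $S_1,\dots,S_j$ be its clusters of size at least $\beta n$, and let $A$ be their union. Since $j\ge2$, their sizes satisfy $s_h\le s_0$. Jensen's inequality gives $\log m(S_h)\le(s_h/s_0)G(T_{S_h})$. By (A.15) and (A.17),

$$
\sum_h\log m(S_h)\le\sum_{i\in A}E_\rho\log\mathrm N_p(y_i;\mu,\Sigma)-\frac{|A|}{s_0}K+C(n+p^2).
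$$

The variational lower bound for a marginal likelihood gives

$$
\log m(A)\ge\sum_{i\in A}E_\rho\log\mathrm N_p(y_i;\mu,\Sigma)-K .
$$

Now $|A|/s_0\ge1+\beta/2$. So merging these clusters raises the log marginal likelihood by at least $\beta K/2-C(n+p^2)$. By (B2), it lowers the log prior by at most $Cn$. At most $\beta^{-n}$ partitions merge to the same partition. Hence w.h.p.

$$
\Pi(\mathcal A_\beta\mid y)\le\exp\{-\beta K/2+C(n+p^2)\}\to0. \qquad∎
$$

### Proofs of Section 4

**Proof of Theorem 5.** The subspace $\mathcal V$ is the same whether computed from the $y_i$ or from the $x_i=(u_i,v_i)$. Let $Q$ be the joint prior law of $\Psi$ and $x_1,\dots,x_n$. The event $E_0=\{\sum_i\|u_i\|^2\le Cn\}$ holds w.h.p.

Restrict the prior to $r=d$ and to component parameters within $1/n$ of the true ones. This costs a factor $n^{-C}$ in prior mass. On $E_0$, it changes the mixture likelihood by a bounded factor. A partition with at most $k_0$ clusters, of sizes $n_a$, has prior probability at least $\alpha_n^{k_0-1}n^{-C}\prod_aw_a^{n_a}$.

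Summing over allocations shows that, on $E_0$, the true density of the $x_i$ is at most $n^C\alpha_n^{1-k_0}$ times their density under $Q$. So for any set $\mathcal A$ of partitions and any event $G$ determined by $\mathcal V$,

$$
E\{\Pi(\mathcal A\mid\mathcal V)\,1_{G\cap E_0}\}\le n^C\alpha_n^{1-k_0}\,Q(\Psi\in\mathcal A,\ G). \tag{A.18}
$$

Under the prior, $k_n-1$ is a sum of independent Bernoulli variables with total mean at most $\alpha_n(1+\log n)$. Hence $Q(k_n>k_0)\le\{\alpha_n(1+\log n)\}^{k_0}$, and (A.18) excludes $k_n>k_0$. This completes the proof when $k_0=1$.

For $k_0\ge2$, choose a direction in which the limiting components have distinct projections, and let $F$ be the distribution function of the projected mixture. Its Kolmogorov distance $\gamma$ from all mixtures of at most $k_0-1$ possibly degenerate Gaussians is positive. Otherwise, a convergent subsequence would contradict the identifiability of finite Gaussian mixtures (Teicher, 1963).

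Let $G$ be the event that $\mathcal V$ contains a vector whose entries have empirical distribution function within $\gamma/4$ of $F$. This event holds w.h.p. Put $\beta=\gamma/(4k_0)$, and suppose that $\Psi$ has at most $k_0$ clusters, fewer than $k_0$ of which have size at least $\beta n$.

Under $Q$, condition on $\Psi$ and all parameters. The $x_i$ are then independent. The average law of any real affine function of them is within $\gamma/4$ of a mixture of $k_0-1$ Gaussians. So $G$ forces their empirical measure to differ from its expectation by at least $\gamma/2$ on some half-space.

By symmetrization and the VC bound, the largest such difference has expectation at most $C\sqrt{p/n}$. This is at most $\gamma/4$ when $p\le cn$ and $c$ is small. The bounded differences inequality then gives $Q(G\mid\Psi)\le e^{-n\gamma^2/8}$. Since $n^C\alpha_n^{1-k_0}=e^{o(n)}$, (A.18) excludes all these partitions. ∎

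## References

Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika*, 110, 551–558.

Chandra, N. K., Canale, A. and Dunson, D. B. (2023). Escaping the curse of dimensionality in Bayesian model-based clustering. *Journal of Machine Learning Research*, 24. arXiv:2006.02700.

Chikuse, Y. (1990). The matrix angular central Gaussian distribution. *Journal of Multivariate Analysis*, 33, 265–274.

Crandall, M. G., Ishii, H. and Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. *Bulletin of the American Mathematical Society*, 27, 1–67.

Davis, D., Díaz, M. and Wang, K. (2021). Clustering a mixture of Gaussians with unknown covariance. arXiv:2110.01602.

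Huang, H.-H. and Yang, J. (2016). An affine-invariant Bayesian cluster process. arXiv:1611.09890.

Jing, W., Papathomas, M. and Liverani, S. (2022). Variance matrix priors for Dirichlet process mixture models with Gaussian kernels. arXiv:2202.03946.

Laskowski, M. C. (1992). Vapnik–Chervonenkis classes of definable sets. *Journal of the London Mathematical Society*, 45, 377–384.

McCullagh, P. (2008). Marginal likelihood for parallel series. *Bernoulli*, 14, 593–603.

Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *Journal of Machine Learning Research*, 15, 3333–3370.

Moreno, E., Girón, F. J. and Casella, G. (2010). Consistency of objective Bayes factors as the model dimension grows. *Annals of Statistics*, 38, 1937–1952.

Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley.

Ohn, I. and Lin, L. (2023). Optimal Bayesian estimation of Gaussian mixtures with growing number of components. *Bernoulli*, 29, 1195–1218.

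Page, G., Bhattacharya, A. and Dunson, D. B. (2013). Classification via Bayesian nonparametric learning of affine subspaces. *Journal of the American Statistical Association*, 108, 187–201.

Rissanen, J. (1984). Universal coding, information, prediction, and estimation. *IEEE Transactions on Information Theory*, 30, 629–636.

Schwartz, L. (1965). On Bayes procedures. *Zeitschrift für Wahrscheinlichkeitstheorie und Verwandte Gebiete*, 4, 10–26.

Teicher, H. (1963). Identifiability of finite mixtures. *Annals of Mathematical Statistics*, 34, 1265–1269.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *Journal of the American Mathematical Society*, 9, 1051–1094.

Yao, D., Xie, F. and Xu, Y. (2022). Bayesian sparse Gaussian mixture model in high dimensions. arXiv:2207.10301.

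Zhou, Y., Gu, Y. and Dunson, D. B. (2025). Bayesian latent class regression with interpretable binary profiles. arXiv:2503.17531.
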